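\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\wU}{\widetilde U}
\newcommand{\wV}{\widetilde V}
\newcommand{\wb}{\widetilde b}
\newcommand{\wc}{\widetilde c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Inverse problem for a two-component parabolic system by measurements
of one component, without a positivity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the two coupling coefficients of a $2\times2$
reaction-diffusion-convection system from one component in
$\omega\times(0,T)$ and both components at a time $\theta$. Benabdallah,
Cristofol, Gaitan and Yamamoto proved Lipschitz stability when neither
component of the reference solution vanishes at time $\theta$ and $\omega$
reaches the boundary. We prove Lipschitz stability when the components have
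simple zeros. We also admit an arbitrary open set $\omega$ on which the
coupling is active, under a generic condition on the coefficients and outside
a countable set of times. For smooth data we then allow zeros of any finite
order, with no condition on the shape of the zero set. For almost every
$\theta$ we obtain uniqueness and local H\"older stability in every
dimension, and Lipschitz stability in dimension one. Finally, examples show
that exceptional times do occur, and that in higher dimension one double zero
can destroy Lipschitz stability for every $\theta$.
\end{abstract}

\section{Introduction and notations}

We study the recovery of two coefficients of a parabolic system when only one
of its components is recorded in time. Let $\Omega\subset\mathbb R^n$ be a
bounded domain with $C^2$ boundary and outward unit normal $\nu$, let
$\omega\subset\Omega$ be open and non-empty, and let $T>0$. Put
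$\Omega_T=\Omega\times(0,T)$, $\omega_T=\omega\times(0,T)$ and
$\Sigma_T=\partial\Omega\times(0,T)$. The system is
\[
\left\{\begin{array}{ll}
\partial_tU=\Delta U+aU+bV+A\cdot\nabla U+B\cdot\nabla V+S_1&\mbox{in }\Omega_T,\\
\partial_tV=\Delta V+cU+dV+C\cdot\nabla U+D\cdot\nabla V+S_2&\mbox{in }\Omega_T,\\
U=h_1,\quad V=h_2&\mbox{on }\Sigma_T,
\end{array}\right.\tag{1.1}
\]
with real coefficients depending only on $x$. Let $(U,V)$ be a solution, and
let the reference solution $(\wU,\wV)$ solve the same problem with $\wb,\wc$
in place of $b,c$. All components belong to
$W_2^{2,1}(\Omega_T)=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$. The
initial values are unknown and may differ. The measurements are $U$ in
$\omega_T$ and $(U,V)$ in $\Omega$ at one time $\theta\in(0,T)$.

We write $U(\theta)=U(\cdot,\theta)$ and set
\[
w=(u,v)=(U-\wU,V-\wV),\qquad F=(f,g)=(b-\wb,c-\wc),\qquad
R=\operatorname{diag}(\wV,\wU).
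\]
If $L$ is the matrix differential operator on the right of (1.1), then
\[
\partial_tw-Lw=RF\quad\mbox{in }\Omega_T,\qquad w=0\quad\mbox{on }\Sigma_T.
\tag{1.2}
\]
We also use the scalar operators
\[
X=B\cdot\nabla,\qquad P=X+\wb,\qquad \Lambda=\Delta+D\cdot\nabla+d.
\]
Fix positive numbers $M_0,M_1,\dots$ All coefficients are bounded by $M_0$.
We say that \emph{the data are smooth in} an open set $O\subset\Omega$ if the
coefficients and the two solutions are $C^\infty$ for $x\in O$, $0<t<T$, with
derivatives of order $m$ bounded by $M_m$.

\head{Assumption 1.1.} {\it One of the following holds.

(a) There are $x_*\in\partial\Omega$ and a ball $\mathcal N$ centred at $x_*$
such that $\mathcal N\cap\Omega\subset\omega$,
$B\in C^1(\mathcal N\cap\overline\Omega)^n$ and $B(x_*)\cdot\nu(x_*)\ne0$.

(b) There is a ball $\omega_*\subset\omega$ in which the data are smooth and
\[
\mathcal M_1P+\mathcal M_2P\Lambda=\mathrm{Id}
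\]
for some differential operators $\mathcal M_1,\mathcal M_2$ with smooth
coefficients.}

\medskip
Condition (a) is the geometric hypothesis of Benabdallah, Cristofol, Gaitan
and Yamamoto \cite{BCGY}, in the form in which their proof uses it. Condition
(b) does not involve the boundary. For smooth data it holds for an open dense
set of coefficients $d$ as soon as $(\wb,B)\not\equiv0$ in $\omega$
(Section~5.1).

The constants $\kappa,k,\mu$ in the two theorems below may depend on
$\Omega,\omega,T,\theta$, the numbers $M_m$, the functions $\wU,\wV$, and the
restrictions of $B,\wb,D,d$ to $\omega$. They do not depend on $b,c,U,V$.

\head{Theorem 1.2.} {\it Suppose that Assumption 1.1 holds and that
$\wU,\wV\in W^{1,\infty}(0,T;L^\infty(\Omega))$. There is a countable set
$\Theta_0$, empty in case (a), with the following property. Let
$\theta\in(0,T)\setminus\Theta_0$, and let $\wU(\theta),\wV(\theta)$ belong
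to $C^1(\overline\Omega)$ and have only simple zeros:
\[
|\wU(\theta)|+|\nabla\wU(\theta)|>0,\qquad
|\wV(\theta)|+|\nabla\wV(\theta)|>0\qquad\mbox{on }\overline\Omega.\tag{1.3}
\]
Then there are $k$ and $\kappa$ such that $(U,V)(\theta)=(\wU,\wV)(\theta)$
implies
\[
\|b-\wb\|_{L^2(\Omega)}+\|c-\wc\|_{L^2(\Omega)}
\le\kappa\|U-\wU\|_{H^k(\omega_T)}.\tag{1.4}
\]
In case (a) the norm on the right can be replaced by
$\|\partial_t(U-\wU)\|_{W_2^{2,1}(\omega_T)}$.}

\medskip
Theorem 1.2 of \cite{BCGY} treats case (a) under the hypothesis
$|\wU(\theta)|,|\wV(\theta)|>\delta_0>0$. That hypothesis excludes changes of
sign and homogeneous Dirichlet data. Condition (1.3) allows both.

Our second result drops (1.3). The \emph{order} of a smooth function at a
point is the least order of a derivative that is non-zero there. For smooth
data, call $x_0\in\overline\Omega$ \emph{regular} at time $\theta$ if, near
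$x_0$,
\[
\wU(\theta)=\sigma^{k_1}e_1,\qquad \wV(\theta)=\sigma^{k_2}e_2.\tag{1.5}
\]
Here $k_1,k_2\ge0$ are integers, and $\sigma,e_1,e_2$ are smooth with
$\sigma(x_0)=0$, $\nabla\sigma(x_0)\ne0$ and $e_1(x_0)e_2(x_0)\ne0$. If
$x_0\in\partial\Omega$, we also require $\sigma=0$ on $\partial\Omega$. The
set $G_\theta$ of regular points is open in $\overline\Omega$ and contains
every point where $\wU(\theta)\wV(\theta)\ne0$.

\head{Theorem 1.3.} {\it Suppose that Assumption 1.1 holds, that
$\partial\Omega$ is $C^\infty$, and that the data are smooth in $\Omega$.
Suppose that neither $\wU$ nor $\wV$ has a zero of infinite order in
$\overline\Omega\times(0,T)$. Then, for all $\theta$ outside a null set
$\Theta$ independent of $b,c,U,V$, the following hold.

(i) If $U=\wU$ in $\omega_T$ and $(U,V)(\theta)=(\wU,\wV)(\theta)$, then
$b=\wb$ and $c=\wc$ in $\Omega$.

(ii) The set $G_\theta\cap\Omega$ has full measure in $\Omega$. For each
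compact subset $K$ of it there are $\kappa,\mu>0$ such that
\[
\|b-\wb\|_{L^2(K)}+\|c-\wc\|_{L^2(K)}\le\kappa\Big(\|U-\wU\|_{L^2(\omega_T)}
+\|(U-\wU,V-\wV)(\theta)\|_{L^2(\Omega)}\Big)^\mu.
\]

(iii) If $G_\theta=\overline\Omega$, which is always the case when $n=1$,
then $(U,V)(\theta)=(\wU,\wV)(\theta)$ implies the Lipschitz estimate (1.4).}

\medskip
The hypothesis on the zeros holds, for instance, when $\wU,\wV$ are analytic
and not identically zero. Some hypothesis is needed: $c$ has no effect on an
open set where $\wU$ vanishes at all times.

One would like (1.4) for every $\theta$, for all zeros of finite order, and
for every $\omega$ on which $P\ne0$. Section~5.2 shows that each of these
three extensions is false. Uniqueness can fail at an exceptional time. When
$n\ge2$, one double zero can make (1.4) fail at all times. Without Assumption
1.1, uniqueness can fail at all times although $B\ne0$ in $\omega$.

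The closest earlier work falls into three groups.

\noindent (i) \emph{Carleman estimates for inverse problems.} We follow the
method of Bukhgeim and Klibanov \cite{BK}, which gives Lipschitz stability for
parabolic equations (Imanuvilov and Yamamoto \cite{IY98}) and local H\"older
stability (see \cite{HIY,Y}). For systems observed through one component, see
\cite{CGR,BCGY,CGRY} and the recent papers \cite{ACM,LYC}. In these works the
factor multiplying the unknown is required to stay away from zero at time
$\theta$. In \cite[Section 4]{BCGY} this is arranged by a control, with the
coefficients known near $\partial\Omega$.

\noindent (ii) \emph{Vanishing reference solutions.} For a scalar equation
with data at $\theta=0$, Imanuvilov and Yamamoto prove uniqueness in the part
of the non-vanishing set that is connected to the observation \cite{IY23}. In
dimension one they treat initial values with zeros by transformation
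operators \cite{IY24}. Hardy's inequality is used to remove a vanishing factor
by Ammari, Choulli and Triki \cite{ACT}, for another inverse problem. We know
of no earlier result that crosses zero sets as Theorems 1.2 and 1.3 do in
dimension $n\ge2$, even for a single equation.

\noindent (iii) \emph{First-order coupling away from the boundary.} Duprez and
Lissy \cite{DL} prove null controllability by one interior force under an
algebraic condition, and give a counterexample without it. Assumption 1.1 (b),
the use of iterated commutators and the idea of Example 5.2 are adapted from
their paper. The additional difficulty here is that the equation of the
unobserved component contains the unknown $g$.

Section~2 recalls three Carleman estimates and derives a stability estimate
for (1.2) under (1.3). Theorem 1.2 is proved in Section~3 and Theorem 1.3 in
Section~4. Section~5 contains the counterexamples and some open questions.

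\section{Carleman estimates}

\subsection{Known estimates}

Let $I=(\theta-\tau,\theta+\tau)$ with $\overline I\subset(0,T)$. Below,
$\kappa$ is a generic constant independent of the large parameter $s$, and
$\kappa(s)$ may depend on $s$. Estimates (2.1) and (2.2) are known for
$\partial_t-\Delta$ and include a gradient term, so the terms of $L-\Delta$
are absorbed for large $s$.

Let $\omega_0\Subset\Omega$ be a ball, and put
$\ell(t)=\tau^2/(\tau^2-(t-\theta)^2)\ge1$. By Fursikov and Imanuvilov
\cite{FI}, there is a positive $\eta_0\in C^2(\overline\Omega)$ such that,
with $\eta=\eta_0\ell$,
\begin{align*}
J(Z):={}&\int_{\Omega\times I}e^{-2s\eta}
\Big(\frac{|\partial_tZ|^2+|\Delta Z|^2}{s\ell}+s\ell|\nabla Z|^2
+(s\ell)^3|Z|^2\Big)\\
\le{}&\kappa\int_{\Omega\times I}e^{-2s\eta}|(\partial_t-L)Z|^2
+\kappa(s)\|Z\|^2_{L^2(\omega_0\times I)}\tag{2.1}
\end{align*}
for all large $s$ and all $Z\in W_2^{2,1}(\Omega\times I)^2$ vanishing on
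$\partial\Omega\times I$.

Next let $\mathcal B\Subset\Omega$ be a ball, let $\psi$ be smooth with
$\nabla\psi\ne0$ on $\overline{\mathcal B}$, and let $\beta>0$. For a fixed
large $\lambda$ put $\Phi=e^{\lambda(\psi-\beta(t-\theta)^2)}$ and
$\varphi=e^{\lambda\psi}$. For all large $s$, with $L^2$ norms,
\begin{align*}
s^{-1/2}\|e^{s\Phi}\partial_tZ\|+s^{3/2}\|e^{s\Phi}Z\|
&\le\kappa\|e^{s\Phi}(\partial_t-L)Z\|,
&&Z\in C_0^\infty(\mathcal B\times I)^2,\tag{2.2}\\
\sum_{|\gamma|\le2}s^{2-|\gamma|}\|e^{s\varphi}\partial^\gamma p\|
&\le\kappa s^{1/2}\|e^{s\varphi}\Delta p\|,
&&p\in C_0^\infty(\mathcal B).\tag{2.3}
\end{align*}
See \cite[Section 3]{Y} for (2.2) and \cite[Section 3]{LRL} for (2.3).

\subsection{An estimate for sources with simple zeros}

From now on $R_j=\partial_t^jR(\theta)$ and $w_j=\partial_t^jw(\theta)$.

\head{Theorem 2.1.} {\it Let $\wU,\wV$ have the regularity stated in Theorem
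1.2 and satisfy (1.3). If $w$ solves (1.2) and $w_0=0$, then for every ball
$\omega_0\Subset\Omega$
\[
\|F\|_{L^2(\Omega)}\le\kappa\|\partial_tw\|_{L^2(\omega_0\times I)}.
\]}

We begin with an inequality of Hardy type.

\head{Lemma 2.2.} {\it Let $\varrho\in C^1(\overline\Omega)$ satisfy
$|\varrho|+|\nabla\varrho|>0$ on $\overline\Omega$. If $f\in L^2(\Omega)$ and
$\varrho f\in H^1_0(\Omega)$, then
$\|f\|_{L^2}\le\kappa\|\nabla(\varrho f)\|_{L^2}$.}

\head{Proof of Lemma 2.2.} Take a smooth vector field $\Xi$ so close to
$\nabla\varrho$ that $\Xi\cdot\nabla\varrho+\varrho^2\ge\delta>0$ on
$\overline\Omega$. Put $p=\varrho f$. The divergence of
$p^2\varrho(\varrho^2+\epsilon^2)^{-1}\Xi$ has integral zero, so
\[
\int_\Omega f^2\,\frac{\varrho^2(\varrho^2-\epsilon^2)}
{(\varrho^2+\epsilon^2)^2}\,\Xi\cdot\nabla\varrho
=\int_\Omega f\,\frac{\varrho^2}{\varrho^2+\epsilon^2}\,
(2\,\Xi\cdot\nabla p+p\operatorname{div}\Xi).
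\]
Both fractions are bounded by $1$. They tend to $1$ almost everywhere as
$\epsilon\to0$, because the zeros of $\varrho$ form a null set. Passing to the
limit and adding $\int f^2\varrho^2=\int f\varrho p$ gives
$\delta\|f\|_{L^2}^2\le\kappa\|f\|_{L^2}\|p\|_{H^1}$. Poincar\'e's inequality
finishes the proof. \hfill$\square$

\head{Proof of Theorem 2.1.} By parabolic regularity, $z=\partial_tw$ belongs
to $W_2^{2,1}(\Omega\times I)^2$, vanishes on the lateral boundary, and
satisfies
\[
(\partial_t-L)z=(\partial_tR)F,\qquad z(\theta)=R_0F.
\]
Lemma 2.2 costs one derivative. To pay for it, we localize in time more
sharply than $e^{-s\eta}$ does. Put
\[
\xi(t)=\exp(-s^{5/4}|t-\theta|),\qquad Z=\xi z.
\]
Then $|(\partial_t-L)Z|\le\kappa\xi|F|+s^{5/4}|Z|$. In (2.1), the resulting
term $s^{5/2}|Z|^2$ is absorbed by $(s\ell)^3|Z|^2$. Since $\eta\ge\eta_0$ and
$\int\xi^2dt\le s^{-5/4}$, we obtain
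\[
J(Z)\le\kappa s^{-5/4}\|e^{-s\eta_0}F\|^2_{L^2(\Omega)}
+\kappa(s)\|z\|^2_{L^2(\omega_0\times I)}.\tag{2.4}
\]
Fix $\zeta\in C_0^\infty(I)$ with $\zeta(\theta)=1$, and put
$Y=\zeta e^{-s\eta}Z$. On $\supp\zeta$ the function $\ell$ is bounded, and
\[
|\partial_tY|+|\Delta Y|\le\kappa e^{-s\eta}
(|\partial_tZ|+|\Delta Z|+s|\nabla Z|+s^2|Z|).
\]
Therefore
\[
\|\nabla Y(\theta)\|^2_{L^2(\Omega)}
=-2\int_{\theta-\tau}^\theta\int_\Omega\partial_tY\cdot\Delta Y
\le\kappa sJ(Z).
\]
Now $Y(\theta)=R_0e^{-s\eta_0}F$ belongs to $H^1_0(\Omega)^2$. Lemma 2.2,
applied to each component, and (2.4) give
\[
\|e^{-s\eta_0}F\|^2_{L^2(\Omega)}
\le\kappa s^{-1/4}\|e^{-s\eta_0}F\|^2_{L^2(\Omega)}
+\kappa(s)\|z\|^2_{L^2(\omega_0\times I)}.
\]
Fixing a large $s$ proves the theorem. \hfill$\square$

\section{Proof of Theorem 1.2}

By Theorem 2.1, it suffices to bound $\partial_tv$ on some cylinder
$\omega_0\times I$ with $\omega_0\subset\omega$. Here and in Section~4 we may
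replace $\omega$ by $\mathcal N\cap\Omega$, with $\mathcal N$ small, in case
(a), and by $\omega_*$ in case (b). The two equations of (1.2) read
\begin{align*}
Xv+bv+f\wV=Pv+fV&=\partial_tu-\Delta u-au-A\cdot\nabla u,\tag{3.1}\\
\partial_tv-\Lambda v-g\wU&=cu+C\cdot\nabla u.\tag{3.2}
\end{align*}

\head{First Step.} We treat case (a). Take $\chi\in C_0^\infty(\mathcal N)$
equal to $1$ on a neighbourhood $\mathcal N'$ of $x_*$. The flow of $B$ or
$-B$ issued from $\partial\Omega$ gives $C^1$ coordinates
$(y_1,y')\in[0,\delta)\times O'$ on a neighbourhood of $x_*$ in
$\mathcal N'\cap\overline\Omega$. In them $X=\pm\partial_{y_1}$, and
$\partial\Omega$ is $\{y_1=0\}$. Gronwall's inequality in $y_1$ shows that,
for a ball $\omega_0\Subset\Omega$ inside this neighbourhood,
\[
\|p\|_{L^2(\omega_0)}\le\kappa\|Xp+bp\|_{L^2(\mathcal N'\cap\Omega)},
\qquad p\in H^1_0(\Omega).\tag{3.3}
\]
Since $w_0=0$, we have $f\wV(\theta)=\partial_tu(\theta)$. Lemma 2.2 and the
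trace theorem give
\[
\|\chi f\|_{L^2(\Omega)}\le\kappa\|\nabla(\chi\partial_tu(\theta))\|_{L^2(\Omega)}
\le\kappa\|\partial_tu\|_{W_2^{2,1}(\omega_T)}.
\]
Differentiate (3.1) in $t$ and apply (3.3) to $\partial_tv(t)$. This yields
$\|\partial_tv\|_{L^2(\omega_0\times I)}
\le\kappa\|\partial_tu\|_{W_2^{2,1}(\omega_T)}$, which proves Theorem 1.2 in
case (a).

\head{Second Step.} Case (b) follows from Theorem 2.1 and the next lemma,
which does not assume $w_0=0$. Put
\[
\mathcal D_k=\|u\|_{H^k(\omega_T)}+\|v(\theta)\|_{H^k(\omega)}.
\]

\head{Lemma 3.1.} {\it In case (b) there is a countable set $\Theta_0$ with the
following property. Let $\theta\notin\Theta_0$, and suppose that
$\wU(\theta)\wV(\theta)$ does not vanish identically in any ball of $\omega$.
Then there are a ball $\omega_0\Subset\omega$ and $k,\kappa$ such that
$\|w\|_{C^1(\omega_0\times(0,T))}\le\kappa\mathcal D_k$.}

\medskip
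In this step we construct $\Theta_0$. Put $\Lambda_0=\Lambda$ and
$\Lambda_{j+1}=P\Lambda_j-\Lambda_jP$. These operators have order at most two,
and $\Lambda_j-P^j\Lambda$ is a left multiple of $P$. Let $m\ge1$ be the least
integer such that the coefficient vectors of $\Lambda_1,\dots,\Lambda_m$ are
linearly dependent at every point of $\omega$. Near a point where the first
$m-1$ are independent, there are smooth functions $q_j$ with
\[
\sum_{j=1}^mq_j\Lambda_j=0,\qquad q_m=1.\tag{3.4}
\]
Shrink $\omega$ to a ball on which (3.4) holds, and put
$Q=\sum_{j=1}^mq_jX^j$.

Let $\omega_1\Subset\omega$ be a ball with rational centre and radius. Denote
by $\mathcal T(\omega_1)$ the set of $\theta$ such that $\wU(\theta)\ne0$ on
$\overline{\omega_1}$ and the function
\[
r(x,t)=\wU(x,t)/\wU(x,\theta)
\]
satisfies $Qr=0$ in $\omega_1\times(0,T)$. Let $\Theta_0$ be the union, over
all such balls, of the isolated points of $\mathcal T(\omega_1)$. It is
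countable. We claim that
\[
\theta\in\mathcal T(\omega_1)\setminus\Theta_0\quad\Longrightarrow\quad
X\partial_tr(\theta)=0\ \mbox{ in }\omega_1.\tag{3.5}
\]

Indeed, take $\theta_i\to\theta$ in $\mathcal T(\omega_1)\setminus\{\theta\}$.
Since $1/r(\theta_i)=\wU(\theta)/\wU(\theta_i)$, the function $Q(1/r)$
vanishes at every $t=\theta_i$. It therefore vanishes to infinite order at
$t=\theta$. Thus $Q$ annihilates every Taylor coefficient of $r$ and of $1/r$
in the variable $t-\theta$.

Where $B=0$ there is nothing to prove. Let $\Gamma\subset\omega_1$ be an arc
of a non-constant integral curve of $B$. On $\Gamma$, $Q$ is an ordinary
differential operator whose kernel has a basis $y_1,\dots,y_m$. Hence there
are formal power series $\alpha_i,\beta_i$, independent of $x\in\Gamma$, such
that the Taylor series of $r(x,\cdot)$ and $1/r(x,\cdot)$ are
$\sum y_i(x)\alpha_i$ and $\sum y_i(x)\beta_i$. The first of these is then a
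unit of the algebra
\[
\mathcal A=\mathbb C[\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m]
\subset\mathbb C[[t-\theta]].
\]
We use the following theorem of Rosenlicht and Samuel \cite{Ro,Sa}: if a
finitely generated $\mathbb C$-algebra $\mathcal A$ is an integral domain,
then the group $\mathcal A^\times/\mathbb C^\times$ is finitely generated. Our
units have constant term $1$, so there are only countably many of them. Thus
the continuous function $\partial_tr(\theta)$ takes countably many values on
$\Gamma$. It is therefore constant there, which proves (3.5).

\head{Third Step.} We finish the proof of Lemma 3.1. Choose a rational ball
$\omega_1\Subset\omega$ with $\wU(\theta)\wV(\theta)\ne0$ on
$\overline{\omega_1}$. For functions on $\omega_1$ or $\omega_1\times(0,T)$,
write $p\approx q$ if for every $i$ there are $k,\kappa$ with
$\|p-q\|_{C^i}\le\kappa\mathcal D_k$. This relation is preserved by fixing $t$
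and by applying differential operators whose coefficients obey fixed $C^i$
bounds. By Sobolev's embedding, $u\approx0$ and $v(\theta)\approx0$.

Equation (3.1) at $t=\theta$ gives $f\approx0$, and then (3.1) gives
$Pv\approx0$. Put $g_0=g\wU(\theta)$. By (3.2),
\[
\partial_tv-\Lambda v\approx g_0r,\qquad \partial_tv(\theta)\approx g_0,
\qquad\mbox{and hence}\quad Pg_0\approx0.
\]
Apply $P^j$ to the first relation. Since $P(g_0p)=g_0Xp+pPg_0$ for every
function $p$, we get
\[
-\Lambda_jv\approx-P^j\Lambda v\approx g_0X^jr,\qquad j\ge1.\tag{3.6}
\]
With (3.4), this gives $g_0Qr\approx0$.

If $\theta\notin\mathcal T(\omega_1)$, then $Qr\ne0$ at some point of
$\omega_1\times(0,T)$, so $g_0\approx0$ on a smaller ball. If
$\theta\in\mathcal T(\omega_1)$, differentiate (3.6) with $j=1$ in $t$ at
$t=\theta$. By (3.5), $P\Lambda g_0\approx0$, and therefore
$g_0=\mathcal M_1Pg_0+\mathcal M_2P\Lambda g_0\approx0$.

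In both cases $g_0\approx0$ on some ball $\omega_0$. There (3.6) gives
$P\Lambda v\approx0$, so
$v=\mathcal M_1Pv+\mathcal M_2P\Lambda v\approx0$. This proves Lemma 3.1 and
Theorem 1.2. \hfill$\square$

\section{Zeros of arbitrary finite order}

In this section we prove Theorem 1.3, and its hypotheses are in force
throughout.

\head{First Step.} We choose $\theta$ and describe the zeros at that time.

\head{Lemma 4.1.} {\it Let $\varrho$ be $\wU$ or $\wV$. For almost every
$\theta$ and all $x\in\overline\Omega$, the order of $\varrho(\theta)$ at $x$
equals the order of $\varrho$ at $(x,\theta)$.}

\head{Proof.} Extend $\varrho$ smoothly to $\mathbb R^{n+1}$. If $\Psi$ is
$\varrho$ or one of its derivatives, then $\{\Psi=0,\ \partial_t\Psi\ne0\}$ is
a smooth hypersurface. The critical points of the function $t$ on it are the
points where $\nabla\Psi=0$. By Sard's theorem, almost every $\theta$ is a
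regular value for all these countably many hypersurfaces. Fix such a $\theta$.

Let $k$ be the order of $\varrho$ at $(x,\theta)$. Let $j$ be the least integer
such that $\partial_x^\gamma\partial_t^j\varrho(x,\theta)\ne0$ for some
$\gamma$ with $|\gamma|=k-j$. Suppose $j\ge1$, and put
$\Psi=\partial_x^\gamma\partial_t^{j-1}\varrho$. At $(x,\theta)$ we have
$\Psi=0$ and $\partial_t\Psi\ne0$, and $\nabla\Psi=0$ by the minimality of
$j$. This contradicts the choice of $\theta$. Hence $j=0$. \hfill$\square$

\medskip
Let $\Theta$ be the union of $\Theta_0$ and the two null sets of Lemma 4.1.
Fix $\theta\notin\Theta$ and write $G=G_\theta$.

\head{Lemma 4.2.} {\it The set $G\cap\Omega$ is connected and has full
measure. The set $G\cap\partial\Omega$ is dense in $\partial\Omega$. If $n=1$,
then $G=\overline\Omega$.}

\head{Proof.} Let $\ord(x)$ be the order of $\varrho=\wU(\theta)\wV(\theta)$
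at $x$. It is finite, and it is the sum of the orders of the two factors. Each
of these is upper semicontinuous. A zero $x$ of $\varrho$ lies on a
hypersurface
$\{\partial^\gamma\varrho=0,\ \nabla\partial^\gamma\varrho\ne0\}$ with
$|\gamma|=\ord(x)-1$. So the zeros form a null set, and $G\cap\Omega$ has full
measure.

Suppose that $\ord$ is constant along a smooth hypersurface $H=\{\sigma=0\}$
near $x_0\in H$. By semicontinuity, the orders of both factors are then
constant along $H$ near $x_0$, and Taylor's formula gives (1.5). For $n=1$
this applies to every $H=\{x_0\}$. It also applies to $H=\partial\Omega$ at a
point that minimizes $\ord$ in a given open subset of $\partial\Omega$. This
proves the last two assertions.

Suppose that a component $O$ of $G\cap\Omega$ is not dense in $\Omega$. Let
$\mathcal S$ be the boundary in $\Omega$ of the interior of $\overline O$. It
is non-empty and does not meet $G$. Every neighbourhood of a point of
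$\mathcal S$ meets both the interior and the exterior of $\overline O$, so it
is disconnected by $\mathcal S$.

Let $x_0$ minimize $\ord$ on $\mathcal S$. Near $x_0$, semicontinuity gives
$\ord=\ord(x_0)\ge1$ on $\mathcal S$. Hence, near $x_0$, $\mathcal S$ lies in a
smooth hypersurface $H=\{\partial^\gamma\varrho=0\}$ with
$|\gamma|=\ord(x_0)-1$. A ball is not disconnected by a proper closed subset of
its equatorial disc, so $\mathcal S=H$ near $x_0$. By the previous paragraph
$x_0\in G$, a contradiction. Thus every component is dense, and there is only
one. \hfill$\square$

\head{Lemma 4.3.} {\it For each $x_0\in G$ there are a neighbourhood
$\mathcal N_0$ and an integer $k_0$ such that, for all $m,j\ge0$ and all
$F\in C^\infty(\overline\Omega)^2$ supported in $\mathcal N_0$,
\[
\|F\|_{H^m}\le\kappa_m\|R_0F\|_{H^{m+k_0}},\qquad
\|R_jF\|_{H^m}\le\kappa_{m,j}\|R_0F\|_{H^{m+j}}.\tag{4.1}
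\]}

\head{Proof.} Take coordinates $(x_1,x')$ with $\sigma=x_1$, so that we work
in $\mathbb R^n$ or in $\{x_1>0\}$. If $p=x_1f$, then
$f(x)=\int_0^1(\partial_1p)(\xi x_1,x')\,d\xi$. By Minkowski's inequality,
\[
\|\partial^\gamma f\|_{L^2}\le\int_0^1\xi^{\gamma_1-1/2}d\xi\;
\|\partial^\gamma\partial_1p\|_{L^2}\le2\|\partial^\gamma\partial_1p\|_{L^2}.
\]
Iterating, we get $\|x_1^{k-i}f\|_{H^m}\le\kappa\|x_1^kf\|_{H^{m+i}}$ for
$0\le i\le k$.

Let $\varrho$ be a diagonal entry of $R$, with $\varrho(\theta)=x_1^ke$ and
$e\ne0$. By Lemma 4.1, $\varrho$ has order $k$ in $(x,t)$ at each point
$(0,x',\theta)$ near $(x_0,\theta)$. Hence $\partial_t^j\varrho(\theta)$ is a
smooth multiple of $x_1^{k-i}$, where $i=\min(j,k)$. Both inequalities follow,
with $k_0=\max(k_1,k_2)$. \hfill$\square$

\head{Second Step.} We propagate smallness across the regular zeros.

\head{Proposition 4.4.} {\it Fix $R$, $I$ and a ball $\omega_0\Subset\Omega$.
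Consider a family of solutions of $\partial_tw-Lw=RF$ in $\Omega\times I$ for
which each derivative of $w$, of $F$ and of the coefficients of $L$ is
uniformly bounded. For every compact $K\subset G\cap\Omega$ there are
$\kappa,\mu>0$ such that, throughout the family and for $0<\varepsilon\le1$,
\[
\|w\|_{L^2(\omega_0\times I)}+\|w_0\|_{L^2(\Omega)}\le\varepsilon
\quad\Longrightarrow\quad\|F\|_{L^2(K)}\le\kappa\varepsilon^\mu.
\]}

\head{Proof.} Call $x\in G\cap\Omega$ \emph{good} if the hypothesis on the
left implies, uniformly in the family, a bound $\kappa\varepsilon^\mu$ for the
$L^2$ norm of $w$ on some fixed neighbourhood of $(x,\theta)$. By
interpolation, each derivative of $w$ then obeys a pointwise bound of this
form near $(x,\theta)$. So does each derivative of $w_0$ in $\Omega$. The
equation gives
\[
Lw_j=w_{j+1}-R_jF,\qquad j\ge0.\tag{4.2}
\]
By the case $j=0$ and Lemma 4.3, applied to $F$ times a cut-off, $F$ is
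bounded in $L^2$ by $\kappa\varepsilon^\mu$ near every good point. It is
therefore enough to show that all points of $G\cap\Omega$ are good.

\smallskip\noindent\emph{Choice of the weight.} The good points form an open
set containing $\omega_0\cap G$. Suppose that it is not all of the connected
set $G\cap\Omega$. Then some open ball of good points has on its boundary a
point $x_0\in G\cap\Omega$ that is not good. Take a smaller ball
$\{\psi>0\}$, with $\psi=r_0^2-|x-y|^2$, internally tangent at $x_0$. All
points of $\{\psi\ge0\}$ other than $x_0$ are good.

Let $\mathcal B\Subset\mathcal N_0\cap\Omega$ be a small ball about $x_0$ with
$\nabla\psi\ne0$ on $\overline{\mathcal B}$. Let
$\chi\in C_0^\infty(\mathcal B)$ equal $1$ near $x_0$. For small $\delta>0$,
the compact set $K_0=\supp\nabla\chi\cap\{\psi\ge-\delta\}$ consists of good
points. Take $\zeta\in C_0^\infty(I)$, equal to $1$ near $\theta$, with
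support so small that the pointwise bounds above hold on
$K_0\times\supp\zeta$. Choose $\beta$ so that
$\psi-\beta(t-\theta)^2\le-\delta$ on $\mathcal B\times\supp\zeta'$. Finally
fix $\lambda$ as in (2.2) and (2.3).

Let $\mathcal E$ denote any quantity bounded by
\[
\kappa e^{\kappa s}\varepsilon^\mu+\kappa s^\kappa\exp(se^{-\lambda\delta}).
\]
On $\supp\nabla\chi\times\supp\zeta$ and on $\mathcal B\times\supp\zeta'$,
either the derivatives of $w$ are $O(\varepsilon^\mu)$ or
$\Phi\le e^{-\lambda\delta}$. So the weighted norms of all terms containing a
derivative of $\chi$ or $\zeta$ are $\mathcal E$. Only finitely many
derivatives will be used.

\smallskip\noindent\emph{Weighted norms.} Put
\[
|p|_m=\sum_{|\gamma|\le m}s^{m-|\gamma|}
\|e^{s\varphi}\partial^\gamma p\|_{L^2(\mathcal B)}.
\]
Then $|p|_m\le s^{-1}|p|_{m+1}$. Moreover $|p|_m$ is equivalent to
$\sum_{i\le m}s^{m-i}\|e^{s\varphi}p\|_{H^i}$, uniformly for $s\ge1$. Lemma
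4.3, applied to $e^{s\varphi}\chi F$, therefore gives
\[
|\chi F|_0\le\kappa|R_0\chi F|_{k_0},\qquad
|R_j\chi F|_m\le\kappa|R_0\chi F|_{m+j}.\tag{4.3}
\]
Apply (2.3) to the derivatives of $p$, and absorb
$|(L-\Delta)p|_m\le\kappa s^{-1}|p|_{m+2}$. For large $s$ this yields
\[
|p|_{m+2}\le\kappa s^{1/2}|Lp|_m,\qquad p\in C_0^\infty(\mathcal B)^2.
\tag{4.4}
\]

\smallskip\noindent\emph{A chain of elliptic estimates.} Put $N=k_0+1$ and
$\mathcal Y=|R_0\chi F|_{2N}$. By (4.3),
\[
|R_j\chi F|_{2N-2j}\le\kappa|R_0\chi F|_{2N-j}\le\kappa s^{-j}\mathcal Y,
\qquad1\le j\le N.
\]
Hence (4.4) and (4.2) give
\[
|\chi w_j|_{2N-2j+2}\le\kappa s^{1/2}
\big(|\chi w_{j+1}|_{2N-2j}+s^{-j}\mathcal Y\big)+\mathcal E,
\qquad1\le j\le N.
\]
By (4.2) with $j=0$, we also have $\mathcal Y\le|\chi w_1|_{2N}+\mathcal E$.
Chaining these inequalities, we obtain
\[
\mathcal Y\le\kappa\sum_{j=1}^Ns^{-j/2}\,\mathcal Y
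+\kappa s^{N/2}|\chi w_{N+1}|_0+\mathcal E.\tag{4.5}
\]

\smallskip\noindent\emph{Closing the chain.} Apply (2.2) to
$Z_j=\chi\zeta\,\partial_t^jw$. Since $\Phi\le\varphi$,
\[
s^{-1/2}\|e^{s\Phi}\partial_tZ_j\|+s^{3/2}\|e^{s\Phi}Z_j\|
\le\kappa|\chi F|_0+\mathcal E.\tag{4.6}
\]
Integrating $\partial_t(e^{s\Phi}Z_{N+1})$ from $\theta-\tau$ to $\theta$ gives
$|\chi w_{N+1}|_0\le\kappa s^{1/2}|\chi F|_0+\mathcal E$. By (4.3),
$|\chi F|_0\le\kappa s^{k_0-2N}\mathcal Y$. Since
$\frac{N+1}2+k_0-2N=-1-\frac{k_0}2$, inequality (4.5) becomes
\[
\mathcal Y\le\kappa s^{-1/2}\mathcal Y+\mathcal E.
\]
For large $s$ we conclude that $\mathcal Y\le\mathcal E$, and so
$|\chi F|_0\le\mathcal E$. Then (4.6) with $j=0$ gives
$\|e^{s\Phi}\chi\zeta w\|\le\mathcal E$.

On a neighbourhood of $(x_0,\theta)$ we have $\chi\zeta=1$ and
$\Phi\ge e^{-\lambda\delta/2}$. The $L^2$ norm of $w$ there is thus at most
$\kappa(e^{\kappa s}\varepsilon^\mu+e^{-\delta's})$ for some $\delta'>0$ and
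all $s\ge s_0$. Taking $s=s_0+\frac{\mu}{2\kappa}\log(1/\varepsilon)$ shows
that $x_0$ is good. This contradiction proves the proposition.
\hfill$\square$

\head{Third Step.} We prove (i) and (ii). There are a ball
$\omega_0\Subset\Omega$ and an integer $k$ such that
\[
\|w\|_{L^2(\omega_0\times I)}\le\kappa\mathcal D_k.\tag{4.7}
\]
In case (b) this is Lemma 3.1. In case (a), Lemma 4.2 allows us to move $x_*$
slightly so that it is regular. Equation (3.1) at $t=\theta$ and Lemma 4.3,
applied to $(\chi f,0)$ with a cut-off $\chi$, bound $f$ in $L^2$ near $x_*$
by $\kappa\mathcal D_k$. Then (3.1) and (3.3) give (4.7).

By interpolation,
$\mathcal D_k\le\kappa(\|u\|_{L^2(\omega_T)}+\|w_0\|_{L^2(\Omega)})^\mu$.
Proposition 4.4 now gives (ii) when the data are small, and otherwise (ii)
follows from the a priori bounds. Since $G\cap\Omega$ has full measure, (ii)
implies (i).

\head{Fourth Step.} We prove (iii). As $G=\overline\Omega$, a partition of
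unity extends (4.1) to all $F\in C^\infty(\overline\Omega)^2$. Let $w_0=0$ and
$F\ne0$. Divide the linear system (1.2) by a constant so that
$\|F\|_{L^2(\Omega)}=1$. By (4.7), it suffices to bound
$\varepsilon=\|w\|_{L^2(\omega_0\times I)}$ from below. We may assume
$\varepsilon\le1$.

Fix intervals $I''\Subset I'\Subset I$ centred at $\theta$. Estimate (2.1)
with a fixed $s$ bounds $w$ in $L^2(\Omega\times I')$. Each $\partial_t^jw$
solves the Dirichlet problem with source $(\partial_t^jR)F$, which is bounded
in $L^2$. By parabolic smoothing and induction on $j$, each $\partial_t^jw$ is
bounded in $L^\infty(I'';L^2(\Omega))$.

Now use (4.2) for $j=1,\dots,N$, where $N$ is arbitrary, with the elliptic
estimate $\|w_j\|_{H^{m+2}}\le\kappa(\|Lw_j\|_{H^m}+\|w_j\|_{L^2})$. Together
with (4.1) this gives
\[
\|R_0F\|_{H^{2N}}=\|w_1\|_{H^{2N}}
\le\kappa\sum_{j=1}^N\|R_jF\|_{H^{2N-2j}}+\kappa
\le\kappa\|R_0F\|_{H^{2N-1}}+\kappa.
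\]
By interpolation, $R_0F$ is bounded in $H^{2N}$. By (4.1), $F$ is then bounded
in every $H^m(\Omega)$. Elliptic regularity for
$L\partial_t^jw=\partial_t^{j+1}w-(\partial_t^jR)F$ bounds every derivative of
$w$ on $\Omega\times I''$.

So Proposition 4.4 applies on $I''$ to the normalized solutions. Since $F$ is
uniformly bounded, there is a fixed compact $K\subset\Omega$ with
$\|F\|_{L^2(\Omega\setminus K)}\le1/2$. Then
$1/2\le\|F\|_{L^2(K)}\le\kappa\varepsilon^\mu$, which is the required lower
bound. Theorem 1.3 is proved. \hfill$\square$

\section{Counterexamples and comments}

\subsection{Assumption 1.1 (b) is generic}

Let the data be smooth in $\omega$. If $B=0$ and $\wb\ne0$ in a ball, take
$\mathcal M_1=1/\wb$ and $\mathcal M_2=0$.

Suppose instead that $B\ne0$ in a ball. Construct the relation (3.4) there for
$d=0$, and call the resulting functions and operator $q_j^0$ and $Q^0$.
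Restoring $d$ adds to $\Lambda_j$ the multiplication by $X^jd$. Hence
$\sum q_j^0\Lambda_j$ is the multiplication by $Q^0d$. This operator has the
form $\mathcal M_1P+\mathcal M_2P\Lambda$, because $j\ge1$ and
$\Lambda_j-P^j\Lambda$ is a left multiple of $P$. Dividing by $Q^0d$, we see
that (b) holds whenever $Q^0d\not\equiv0$, that is, for all $d$ outside a
proper closed subspace of $C^\infty$. If $B,\wb,D$ are constant, the condition
is simply $B\cdot\nabla d\not\equiv0$.

\subsection{Limits of the theorems}

Given the coefficients and $(\wU,\wV)$, we define $S_1,S_2,h_1,h_2$ so that
$(\wU,\wV)$ is a reference solution. It then suffices to construct solutions
of (1.2) with $w_0=0$. In all examples $\partial\Omega$ is smooth, $\wV=1$,
$a=0$ and $A=C=0$. We denote by $\phi>0$ the first Dirichlet eigenfunction,
$-\Delta\phi=\lambda_1\phi$.

\head{Example 5.1 (multiple zeros at an exceptional time).} Put
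$\sigma=r_0^2-|x|^2$, and suppose that the ball $\{\sigma\ge0\}$ lies in
$\Omega\setminus\overline\omega$. Let $b=\wb$, $B$, $d$, $D$ be smooth, vanish
on this ball, and satisfy Assumption 1.1 (a). Fix $\theta$, and take $u=0$,
$f=0$ and $v=(t-\theta)p(x)$ with $p$ supported in the ball. Then (1.2)
reduces to
\[
p-(t-\theta)\Delta p=g\wU.
\]
For any integer $m\ge1$, this holds with $\sigma_+=\max(\sigma,0)$ and
\[
p=\sigma_+^{m+2},\qquad g=\sigma_+^m,\qquad
\wU=\sigma^2-(m+2)(t-\theta)\big((m+1)|\nabla\sigma|^2+\sigma\Delta\sigma\big).
\]
Thus $U\equiv\wU$ in all of $\Omega_T$ and $V(\theta)=\wV(\theta)$, but
$c\ne\wc$. So Theorem 1.2 is false for double zeros, even with $C^{m-1}$
coefficients. The equation also holds with $p=e^{-1/\sigma}$ in the ball,
$g=\sigma^{-4}p$ and
\[
\wU=\sigma^4-(t-\theta)\big((1-2\sigma)|\nabla\sigma|^2+\sigma^2\Delta\sigma\big).
\]
Now the data are smooth and $\wU$ is a non-zero polynomial. So the set
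$\Theta$ in Theorem 1.3 cannot be omitted, in any dimension.

\head{Example 5.2 (interior observation).} Take any
$B\in C_0^\infty(\Omega)^n$, and put $D=0$ and $b=\wb=-X\phi/\phi$. Then
$P\phi=0$. Let $u=0$, $f=0$ and $g=\phi$.

If $d=0$ and $\wU=1$, then
$v=\lambda_1^{-1}(1-e^{-\lambda_1(t-\theta)})\phi$ gives a solution of (1.2).
So uniqueness fails for every $\theta$, and Assumption 1.1 cannot be weakened
to $B\ne0$ in $\omega$.

If $d$ is arbitrary and $\wU=1+(t-\theta)(\lambda_1-d)$, then
$v=(t-\theta)\phi$ gives a solution. By Section~5.1 we can choose $B$ and $d$
so that (b) holds. So the set $\Theta_0$ in Theorem 1.2 cannot be omitted,
even when $\wU(\theta)=\wV(\theta)=1$.

\head{Example 5.3 (failure of (1.4) at every time for $n\ge2$).} Suppose that
$0\in\Omega\setminus\overline\omega$. Write $x=(x_1,x')$ and put
\[
\wU=x_1^2+e^{-1/|x'|^2}.
\]
This smooth function vanishes only at $x=0$, where it has order two. Let
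$b_*,B,d,D$ be smooth, vanish near $0$, and satisfy Assumption 1.1 with
$\wb=b_*$. Let $\zeta$ be smooth, equal to $1$ on $\omega$ and to $0$ near
$0$. Let $\chi\in C_0^\infty(\{|x|<1\})$ equal $1$ for $|x|\le1/2$. For large
$j$ put $y_j=(0,1/j,0,\dots,0)$ and
\[
\chi_j(x)=e^{-j}\chi(2j(x-y_j)).
\]
Then $\chi_j\to0$ in $C^\infty$, and $\chi_j/\wU$ is smooth. Choose
$0<\epsilon_j\le1$ with $\epsilon_j\|\chi_j/\wU\|_{C^j}\le1$, and set
\[
f=\epsilon_j\phi,\qquad g=\epsilon_j\chi_j/\wU,\qquad b=b_*+\zeta f,\qquad
c=-(\Delta+\lambda_1)\chi_j/\phi,
\]
with $\wb=b-f$ and $\wc=c-g$. Since
$L(\phi,\chi_j)=-\lambda_1(\phi,\chi_j)$, for any $\theta$ the function
\[
w=\epsilon_j\lambda_1^{-1}(1-e^{-\lambda_1(t-\theta)})(\phi,\chi_j)
\]
solves (1.2) with $w_0=0$. The data are bounded in every $C^m$ uniformly in
$j$, and $\wb=b_*$ in $\omega$. Thus everything on which $\kappa$ may depend
is independent of $j$.

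For each $k$ we have $\|u\|_{H^k(\omega_T)}\le\kappa\epsilon_j$. On the other
hand, put $\delta_j=e^{-j^2/8}$. On the set where $|x_1|<\delta_j$ and
$|x'-y_j'|<1/(8j)$, we have $\chi_j=e^{-j}$ and $\wU\le2\delta_j^2$.
Consequently
\[
\epsilon_j^{-2}\|g\|^2_{L^2(\Omega)}
\ge\kappa^{-1}e^{-2j}j^{1-n}\delta_j^{-3}\longrightarrow\infty.
\]
So (1.4) fails for every $\theta$ and every $k$. In particular, Theorem 1.3
(iii) does not extend to all zeros of finite order when $n\ge2$.

\subsection{A single equation, and open questions}

The proofs of Theorem 2.1 and Proposition 4.4 do not depend on the number of
components, and the latter uses finite order only inside $\Omega$. Consider
$\partial_tU=\Delta U+bU$ with zero Dirichlet data, smooth $b$ and smooth
$\partial\Omega$. If a solution vanishes to infinite order at an interior
point $(x_0,t_0)$, then it vanishes on $\Omega\times\{t_0\}$ \cite{EF}, and
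hence identically by backward uniqueness. It follows that, for \emph{every}
non-zero solution, every non-empty open $\omega$ and almost every $\theta$,
the measurements $U|_{\omega_T}$ and $U(\theta)$ determine $b$ among smooth
coefficients.

We leave three questions open. We do not know whether the H\"older estimate of
Theorem 1.3 (ii) holds with $K=\overline\Omega$ when $n\ge2$. We do not know
whether Theorem 1.3 (i) holds for merely bounded $b$ and $c$. Finally,
Assumption 1.1 is only a sufficient condition on the coupling, and we have no
necessary and sufficient one.

\end{document}
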